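\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\QEDA}{\hfill\ensuremath{\blacksquare}}
\newcommand{\QEDB}{\hfill\ensuremath{\square}}

\begin{document}

\title[Projective Normality at Mukai's Bound]{On the Projective Normality of Adjoint Bundles Numerically Equivalent to $K+4A$ on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth projective surfaces with an ample line bundle $A$ and a line bundle $\tau$ of order two such that $K+4A+\tau$ is very ample but not projectively normal. Thus Mukai's conjecture on projective normality is false as a statement about the numerical class of $K+4A$. The examples include elliptic surfaces and surfaces with ample canonical bundle. On the elliptic ones we show that a line bundle $L\equiv K+4A$ is projectively normal exactly when $L-K$ is divisible by four in the Picard group.
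\end{abstract}

\maketitle

\section*{\textbf{Introduction}}

Once a line bundle is known to be very ample, the next question is whether hypersurfaces of each degree cut out a complete linear series on the image. On a curve of genus $g$, Castelnuovo's theorem gives a positive answer from degree $2g+1$ on (see \cite{Mu}). Green \cite{G} placed this theorem at the start of a sequence of statements about syzygies. We recall the terminology.

\noindent{\bf Definition 0.1.} \textit{Let $L$ be a very ample line bundle on a smooth projective variety $X$.
\begin{itemize}
\item[(1)] $L$ is projectively normal, or has the property $N_0$, if $\operatorname{Sym}^nH^0(L)\to H^0(nL)$ is surjective for all $n\geq 1$.
\item[(2)] For $p\geq1$, $L$ has the property $N_p$ if moreover the homogeneous ideal of $X$ is generated by quadrics whose first $p-1$ syzygy modules are generated by linear syzygies.
\end{itemize}}

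In adjoint form, Green's theorem says that $K_C+(p+3)A$ has the property $N_p$ for every ample $A$ on a curve $C$. On a surface, Reider \cite{Re} proved that $K+4A$ is always very ample. These two results led to \textit{Mukai's Conjecture: if $A$ is an ample line bundle on a smooth projective surface, then $K+(p+4)A$ has the property $N_p$.} Its basic case is the projective normality of $K+4A$.

The theorems of Castelnuovo, Green and Reider depend only on the numerical class of the line bundle. The corresponding form of the basic case is the following.

\textit{Numerical form of Mukai's Conjecture: if $A$ is an ample line bundle on a smooth projective surface, then every line bundle numerically equivalent to $K+4A$ is projectively normal.}

We list some of what is known.

\textit{Ruled Surfaces:} Homma characterized the projectively normal line bundles on elliptic ruled surfaces by numerical conditions, and these give the conjecture for $p=0$ (see \cite{H1}, \cite{H2}). Gallego and Purnaprajna \cite{GP1} did the same for $p=1$. Over a base of any genus, Butler \cite{Bu} obtained the projective normality of $K+mA$ for $m\geq5$ from inequalities between slopes, which are again numerical.

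\textit{Surfaces of Kodaira Dimension Zero:} These were treated by Gallego and Purnaprajna in \cite{GP2}. On an abelian variety $(p+3)A$ has the property $N_p$, by Koizumi \cite{Ko} for $p=0$ and by Pareschi \cite{Pa} in general. On the other hand, a line bundle of type $(2,4)$ on an abelian surface is not projectively normal (see Barth \cite{Ba} and Ohbuchi \cite{Oh}). Its class is divisible by two but not by four.

\textit{Polarizations without Base Points:} Ein and Lazarsfeld \cite{EL} proved the conjecture, in every dimension and with an arbitrary nef summand allowed, when $A$ is very ample. Bangere and Lacini \cite{BL} treat the case where $A$ is ample and base point free.

\textit{A Counterexample for $K+5A$:} Caucci and Park \cite{CP} recently found an ample $A$ on a special product of a curve of genus two and an elliptic curve such that $K+5A$ is not projectively normal. This disproves the conjecture for $p=1$. It also disproves the strengthening of the case $p=0$ in which an arbitrary nef divisor may be added. They prove that $K+4A$ is projectively normal in their example.

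To our knowledge, no line bundle in the numerical class of $K+4A$ was known to fail projective normality. Our main result provides such bundles.

\noindent{\bf Theorem.} (See Theorem 3.3) \textit{Let $g\geq2$ be even and let $h\geq1$. There exist a smooth minimal projective surface $S$ with $q(S)=h$ and $K^2=8(g-1)(h-1)$, an ample line bundle $A$ with $A^2=1$, and a line bundle $\tau$ of order two, such that $K+4A+\tau$ is very ample and not projectively normal. The surface has Kodaira dimension one if $h=1$, and $K$ is ample if $h\geq2$.}

When $h=1$ we describe the whole numerical class.

\noindent{\bf Theorem.} (See Theorem 4.2) \textit{Let $h=1$ and let $L\equiv K+4A$. Then $L$ is projectively normal if and only if $L-K$ is divisible by four in $\Pic(S)$. This happens on exactly one of the $2^g$ connected components of the set of such $L$. On the other components the cokernel of $\operatorname{Sym}^2H^0(L)\to H^0(2L)$ has dimension one.}

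\noindent{\bf Corollary.} (See Corollary 4.3) \textit{The numerical form of Mukai's conjecture is false, and projective normality is not constant on the numerical class of $K+4A$.}

We do not decide the strict form of the conjecture for $p=0$, which concerns the line bundle $K+4A$ with no twist. Indeed the second theorem confirms it for our elliptic examples. The corollary shows that no criterion depending only on numerical classes, such as a criterion of Reider's type, can imply the strict form.

\textit{Sharpness of the results:} Example 4.4 is the smallest case, a surface of degree $24$ in $\mathbb{P}^9$. Example 4.5 shows that the monodromy condition in our criterion, Theorem 2.3, cannot be dropped. Remark 4.2.1 shows that on the elliptic examples the failure disappears in the classes $K+mA$ with $m\geq6$ even.

As in the work of Green and Lazarsfeld \cite{GL} on curves, we detect the failure on a finite set. Here it is the set of eight nodes of a cycle of four curves. The residue theorem, applied to logarithmic forms with coefficients in a line bundle of order two, shows that these points impose dependent conditions on quadrics. The Koszul resolution of their ideal shows that they impose independent conditions on $|2L|$. On an abelian surface this configuration recovers a special case of the $(2,4)$ example above. The new point is to realize it with a cycle whose numerical class is divisible by four. We do so on a free quotient of a product of curves by the Klein four-group.

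\section{Preliminaries and notations}

We work over $\mathbb{C}$. The canonical bundle of a surface is denoted by $K$. We do not distinguish between a divisor and its line bundle, and we use both additive and multiplicative notation. The symbols $\sim$ and $\equiv$ stand for linear and numerical equivalence. If $V$ and $V'$ are spaces of sections, $V\cdot V'$ denotes the span of their products, and $V^2=V\cdot V$.

The first lemma is a special case of Reider's theorem (\cite{Re}, Theorem 1).

\noindent{\bf Lemma 1.1.} \textit{Let $D$ be a divisor on a smooth projective surface with $D^2\geq10$ and $D\cdot C\geq3$ for every curve $C$. Then $K+D$ is very ample. This applies to every $D\equiv4A$ with $A$ ample.}

We use Castelnuovo's theorem in the form given by Mumford (\cite{Mu}, Theorem 6).

\noindent{\bf Lemma 1.2.} \textit{Let $N$ and $N'$ be line bundles of degree at least $2g+1$ on a smooth projective curve of genus $g$. Then $H^0(N)\cdot H^0(N')=H^0(N\otimes N')$.}

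The following facts on hyperelliptic curves are classical (see \cite{Mu2}, Chapter IIIa, \S2).

\noindent{\bf Lemma 1.3.} \textit{Let $C$ be a hyperelliptic curve of genus $g\geq 2$ with hyperelliptic pencil $|H|$. The hyperelliptic involution acts as $-1$ on $\Pic^0(C)$. The map $J\mapsto\sum_{w\in J}w-\frac{|J|}{2}H$ is a bijection from the sets of Weierstrass points of even cardinality, taken up to complement, onto the $2$-torsion subgroup of $\Pic^0(C)$.}

The last lemma is standard, and we include the proof.

\noindent{\bf Lemma 1.4.} \textit{Let $M$ be a line bundle of degree two on an elliptic curve $B$, and let $\eta_1,\dots,\eta_4$ be the four line bundles on $B$ with trivial square.\\
\indent (i) If $\deg M'\geq2$ and $M'\not\cong M$, then $H^0(M')\cdot H^0(M)=H^0(M'\otimes M)$.\\
\indent (ii) There is a basis $e_1,\dots,e_4$ of $H^0(M^{\otimes2})$ such that, for each $j$, the space $Q_j=H^0(M\otimes\eta_j)^2$ is spanned by the $e_i$ with $i\neq j$.}

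\noindent\textit{Proof of (i).} Tensor $0\to M^{-1}\to H^0(M)\otimes\OO_B\to M\to0$ by $M'$ and note that $H^1(M'\otimes M^{-1})=0$.

\noindent\textit{Proof of (ii).} Choose the origin $o$ of $B$ so that $M=\OO_B(2o)$. Then $M^{\otimes 2}\cong[2]^*\OO_B(o)$. Hence $H^0(M^{\otimes2})=\bigoplus_jH^0(\OO_B(o)\otimes\eta_j)$ is a sum of four distinct characters of $B[2]$. Its only invariant hyperplanes are the four coordinate hyperplanes of an eigenbasis.

The space $Q_j$ has dimension three, and the divisors of its sections are the sums of two members of $|M\otimes\eta_j|$. Translation by $B[2]$ preserves every complete pencil of degree two, so $Q_j$ is an invariant hyperplane. The fibres of the morphism defined by $Q_j$ are the members of $|M\otimes\eta_j|$, so the $Q_j$ are pairwise distinct. They are therefore the four coordinate hyperplanes.\QEDA

\section{Failure of projective normality for adjoint linear series}

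In this section $X$ is any smooth projective surface. We compare the conditions that eight special points impose on products of sections of an adjoint bundle $L$ with the conditions that they impose on $H^0(2L)$.

\noindent{\bf Lemma 2.1.} \textit{Let $F_1,F_2,T_1,T_2$ be smooth irreducible curves on $X$ and let $\eta$ be a line bundle with $\eta^{\otimes2}\cong\OO_X$. Suppose that:\\
\indent (a) $F_1\cap F_2=T_1\cap T_2=\emptyset$, and each $F_i$ meets each $T_j$ transversally in exactly two points.\\
\indent (b) $\eta$ is trivial on each of the four curves.\\
\indent (c) $\eta$ is nontrivial on $F_i\cup T_j$ for all $i,j$.\\
Put $\Gamma=F_1+F_2+T_1+T_2$ and $L=K+\Gamma+\eta$, and let $Z$ be the set of the eight nodes of $\Gamma$. Then the map}
\[
H^0(L)\otimes H^0(L)\longrightarrow H^0(2L|_Z)
\]
\textit{is not surjective.}

\noindent\textit{Proof.} Fix an isomorphism $\eta^{\otimes2}\cong\OO_X$. By (b) there are nowhere vanishing sections $\phi_i$ of $\eta|_{F_i}$ and $\psi_j$ of $\eta|_{T_j}$. Their squares are nonzero constants, so after rescaling $\phi_i^2=\psi_j^2=1$. At each point of $F_i\cap T_j$ we then have $\phi_i=\pm\psi_j$. If the sign were the same at both points, $\phi_i$ and $\pm\psi_j$ would glue to a trivialization of $\eta$ on the nodal curve $F_i\cup T_j$, contrary to (c). So we can write $F_i\cap T_j=\{p_{ij}^+,p_{ij}^-\}$ with
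\[
\phi_i(p_{ij}^+)=\psi_j(p_{ij}^+),\qquad \phi_i(p_{ij}^-)=-\psi_j(p_{ij}^-).
\]

A section $s\in H^0(L)$ is an $\eta$-valued $2$-form with simple poles along $\Gamma$. Near $p_{ij}^\pm$ choose coordinates with $F_i=\{z=0\}$ and $T_j=\{w=0\}$, and write
\[
s=\frac{dz}{z}\wedge\frac{dw}{w}\otimes\theta,\qquad \theta(p_{ij}^\pm)=r_{ij}^\pm(s)\,\phi_i(p_{ij}^\pm),
\]
where $\theta$ is a local section of $\eta$. The eight numbers $r_{ij}^\pm(s)$ do not depend on the coordinates. They are the values of $s$ in a fixed trivialization of $L|_Z$. Put
\[
a_{ij}(s)=r_{ij}^+(s)+r_{ij}^-(s),\qquad b_{ij}(s)=r_{ij}^+(s)-r_{ij}^-(s).
\]

The Poincar\'e residue of $s$ along $F_i$, divided by $\phi_i$, is a meromorphic $1$-form on $F_i$. It is regular outside the four points $p_{ij}^\pm$, where its residues are $r_{ij}^\pm(s)$. In the same way, the Poincar\'e residue of $s$ along $T_j$, divided by $\psi_j$, has residue $\mp r_{ij}^\pm(s)$ at $p_{ij}^\pm$ and is regular elsewhere. The residue theorem on the four curves gives
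\begin{equation}
a_{i1}(s)+a_{i2}(s)=0\quad(i=1,2),\qquad b_{1j}(s)+b_{2j}(s)=0\quad(j=1,2).\tag{2.1.1}
\end{equation}

Now let $s,s'\in H^0(L)$. By (2.1.1), the product $a_{ij}(s)a_{ij}(s')$ does not depend on $j$, and the product $b_{ij}(s)b_{ij}(s')$ does not depend on $i$. Therefore
\begin{align*}
&\sum_{i,j}(-1)^{i+j}\big(r_{ij}^+(s)r_{ij}^+(s')+r_{ij}^-(s)r_{ij}^-(s')\big)\\
&\qquad=\frac12\sum_{i,j}(-1)^{i+j}\big(a_{ij}(s)a_{ij}(s')+b_{ij}(s)b_{ij}(s')\big)=0.
\end{align*}
The left hand side is a fixed nonzero linear form on $H^0(2L|_Z)$, evaluated at $ss'$.\QEDA

\noindent{\bf Lemma 2.2.} \textit{In the situation of Lemma 2.1, suppose in addition that:\\
\indent (d) $L$ is ample and the four curves are nef.\\
Then $H^0(2L)\to H^0(2L|_Z)$ is surjective.}

\noindent\textit{Proof.} By (a), $Z$ is the complete intersection of $F_1+F_2$ and $T_1+T_2$. The Koszul resolution of its ideal, twisted by $2L=K+L+\Gamma+\eta$, reads
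\begin{align*}
0\to \OO_X(K+L+\eta)&\to \OO_X(K+L+T_1+T_2+\eta)\oplus\OO_X(K+L+F_1+F_2+\eta)\\
&\to\mathscr{I}_Z(2L)\to0.
\end{align*}
Since $\eta\equiv0$, condition (d) shows that each of the three line bundles is the sum of $K$ and an ample line bundle. Their higher cohomology is zero by Kodaira vanishing, and so $H^1(\mathscr{I}_Z(2L))=0$.\QEDA

The two lemmas combine into our criterion.

\noindent{\bf Theorem 2.3.} \textit{Let $F_1,F_2,T_1,T_2$ and $\eta$ be as in Lemma 2.1, satisfying (a)--(d), and let $L=K+F_1+F_2+T_1+T_2+\eta$. Then $\operatorname{Sym}^2H^0(L)\to H^0(2L)$ is not surjective.}

\noindent\textit{Proof.} Otherwise its composition with the surjection of Lemma 2.2 would be surjective, contradicting Lemma 2.1.\QEDA

\noindent{\bf Remark 2.3.1.} The four relations (2.1.1) are independent. So if $L$ is very ample, the eight points of $Z$ lie in a $\mathbb{P}^3$, and Lemma 2.1 says that they lie on a net of quadrics there.\QEDB

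The simplest instance of the criterion is a known one.

\noindent{\bf Example 2.4.} Let $X$ be the quotient of a product $E_1\times E_2$ of elliptic curves by the translation by $(\epsilon_1,\epsilon_2)$, where each $\epsilon_i$ has order two. Let $\eta$ define the double cover $E_1\times E_2\to X$, and take two fibres of each of the maps $X\to E_i/\langle\epsilon_i\rangle$. Conditions (a)--(d) hold and $L$ has type $(2,4)$. We recover a special case of the result of \cite{Ba} and \cite{Oh}. Here $\Gamma^2=16$ and the intersection form is even, so $\Gamma$ is not numerically divisible by four.\QEDB

\section{Counterexamples in the numerical class of $K+4A$}

We now realize the configuration of Section 2 with $\Gamma\equiv4A$. Fix an even integer $g\geq2$ and an integer $h\geq1$. Let $G=\{1,\iota,\sigma,\iota\sigma\}$ be the Klein four-group.

\textit{The curve $C$.} Choose $c_1,\dots,c_{g+1}\in\mathbb{C}^*$ with distinct squares. Let $C$ be the smooth projective curve of genus $g$, with an action of $G$, given by
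\[
y^2=\prod_{i=1}^{g+1}(x^2-c_i^2),\qquad \iota(x,y)=(x,-y),\qquad\sigma(x,y)=(-x,y).
\]
Then $C/G=\mathbb{P}^1$ with coordinate $t=x^2$. Let $W_i=(c_i,0)+(-c_i,0)$ and let $H$ be the polar divisor of $x$. Each of these divisors is an orbit of two points, and $\operatorname{div}(t-c_i^2)=2W_i-2H$. The function $u=y/\prod_i(x-c_i)$ has degree $g+1$. Since $g+1$ is odd,
\begin{equation}
\iota^*u=-u,\qquad\sigma^*u=-1/u.\tag{3.0.1}
\end{equation}

\textit{The curve $E$.} For $c\neq\pm2$, let $E_0$ be the smooth projective curve of genus one, with an action of $G$, given by
\[
w^2=v^4+cv^2+1,\qquad\iota(v,w)=(-v,-w),\qquad\sigma(v,w)=(-1/v,\,w/v^2).
\]
The involutions $\iota$, $\sigma$, $\iota\sigma$ fix the values $v\in\{0,\infty\}$, $v=\pm\sqrt{-1}$, $v=\pm1$ respectively. In each case the involution exchanges the two points of $E_0$ over the fixed value. So the action is free and $B_0=E_0/G$ has genus one.

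Choose a smooth connected curve $B$ of genus $h$ and a morphism $B\to B_0$ of odd degree $d$. For $h=1$ take the identity, and for $h\geq2$ take a triple cover with $2h-2$ simple branch points. Put $E=B\times_{B_0}E_0$. This curve is \'etale over $B$, and it is connected because $d$ is prime to four. The group $G$ acts freely on $E$ with quotient $B$. The function $v$ has degree $2d$ on $E$ and satisfies
\begin{equation}
\iota^*v=-v,\qquad\sigma^*v=-1/v.\tag{3.0.2}
\end{equation}

\textit{The surface $S$.} The diagonal action of $G$ on $C\times E$ is free. Let
\[
\pi:C\times E\longrightarrow S=(C\times E)/G
\]
be the quotient map, which is \'etale of degree four. The projection $\alpha:S\to B$ is smooth with fibres isomorphic to $C$, and we write $F$ for a fibre. Put
\[
T_i=(W_i\times E)/G\quad(1\leq i\leq g+1),\qquad T_\infty=(H\times E)/G.
\]
These are disjoint smooth irreducible curves, and the function $t-c_i^2$ shows that $2T_i\sim2T_\infty$. For $I\subseteq\{1,\dots,g+1\}$ put $\tau_I=\sum_{i\in I}(T_i-T_\infty)$, so that $2\tau_I\sim0$.

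We say that a divisor on $S$ has \textit{type} $(m,n)$ if its pullback to $C\times E$ is numerically equivalent to $N_C\boxtimes N_E$ with $\deg N_C=m$ and $\deg N_E=n$. The type determines the numerical class. Such a divisor has self-intersection $mn/2$. It is nef if $m,n\geq0$ and ample if $m,n>0$. The types of $T_i$, $F$ and $K$ are $(2,0)$, $(0,4)$ and $(2g-2,8h-8)$.

\noindent{\bf Lemma 3.1.} \textit{The following hold on $S$.\\
\indent (i) There is an ample line bundle $A_0$ with $A_0^2=1$ and $2A_0\equiv T_\infty+F$.\\
\indent (ii) Every numerically trivial line bundle has the form $\tau_I+\alpha^*P$ with $|I|$ even and $P\in\Pic^0(B)$. The set $I$ is determined by the restriction of the bundle to $F$.\\
\indent (iii) The line bundles $4A$ with $A\equiv A_0$ are exactly the line bundles $2T_\infty+\alpha^*M$ with $\deg M=2$.}

\noindent\textit{Proof of (i).} Pull back the diagonal under $u\times v:C\times E\to\mathbb{P}^1\times\mathbb{P}^1$. By (3.0.1) and (3.0.2) this divisor is $G$-invariant. Since the action is free, it descends to a divisor $\Lambda$ on $S$, of type $(g+1,2d)$. As $g$ is even and $d$ is odd,
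\[
A_0=\Lambda-\frac g2\,T_\infty-\frac{d-1}{2}\,F
\]
is an integral divisor. It has type $(1,2)$, and (i) follows.

\noindent\textit{Proof of (ii).} Let $N\equiv0$. The group $H^2(C\times E,\mathbb{Z})$ has no torsion, so $\pi^*N=N_C\boxtimes N_E$ with both factors of degree zero. The class of $N_C$ is fixed by $G$. Since it is fixed by $\iota$, Lemma 1.3 shows that it is $2$-torsion and corresponds to a set $J$ of Weierstrass points of even cardinality. Since it is fixed by $\sigma$, the set $\sigma(J)$ is $J$ or the complement of $J$. The second case would force $|J|=g+1$, which is odd. Hence $J=\bigcup_{i\in I}W_i$ for some $I$.

Exactly one of $I$ and its complement has even cardinality, and we choose that one. It is determined by $N_C=N|_F$. Now $N-\tau_I$ is trivial on every fibre of $\alpha$. So it is the pullback of a line bundle on $B$, necessarily of degree zero.

\noindent\textit{Proof of (iii).} If $A\equiv A_0$, then $2A=T_\infty+F+\tau_I+\alpha^*P$ by (i) and (ii). Doubling gives $4A=2T_\infty+\alpha^*M$ with $\deg M=2$. Replacing $A$ by $A+\alpha^*Q$ with $Q\in\Pic^0(B)$ replaces $M$ by $M\otimes Q^{\otimes4}$. As $\Pic^0(B)$ is divisible, every $M$ of degree two occurs.\QEDA

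\noindent{\bf Lemma 3.2.} \textit{Let $F_1,F_2$ be distinct fibres of $\alpha$. Let $\eta_0$ be the line bundle of order two on $B$ that defines the double cover $E/\langle\iota\rangle\to B$, and put $\eta=\alpha^*\eta_0$. Then $F_1,F_2,T_1,T_2$ and $\eta$ satisfy the conditions (a)--(d) of Section 2.}

\noindent\textit{Proof.} The preimages of $F_i$ and $T_j$ in $C\times E$ meet transversally in eight points. Since $\pi$ is \'etale of degree four, (a) holds. The four curves are nef and $L$ has type $(2g+2,8h)$, so (d) holds.

The double cover defined by $\eta$ is $\widetilde S=(C\times E)/\langle\iota\rangle\to S$. The bundle $\eta$ is trivial on a connected reduced projective curve exactly when the preimage of that curve in $\widetilde S$ is disconnected. Let $e\in E$ lie over $\alpha(F_i)$. The preimage of $F_i$ is the disjoint union of the images of $C\times\{e\}$ and $C\times\{\sigma e\}$. Because $\iota$ fixes both points of $W_j$, the preimage of $T_j$ is the disjoint union of the images of $\{(c_j,0)\}\times E$ and $\{(-c_j,0)\}\times E$. This proves (b).

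Each of the two curves over $F_i$ meets each of the two curves over $T_j$. So the preimage of $F_i\cup T_j$ is connected, which proves (c).\QEDA

We can now prove the main result.

\noindent{\bf Theorem 3.3.} \textit{The surface $S$ is minimal, with $q(S)=h$ and $K^2=8(g-1)(h-1)$. It has Kodaira dimension one if $h=1$, and $K$ is ample if $h\geq2$. The line bundle $\tau=T_1-T_2$ has order two. There is an ample line bundle $A$ with $A^2=1$ such that $L=K+4A+\tau$ is very ample and $\operatorname{Sym}^2H^0(L)\to H^0(2L)$ is not surjective.}

\noindent\textit{Proof.} We have $q(S)=g(C/G)+g(E/G)=h$. The type of $K$ gives $K^2$, and it shows that $K$ is nef, and ample when $h\geq2$. The Kodaira dimension of $S$ equals that of its \'etale cover $C\times E$.

Since $2T_2\sim2T_\infty$, we have $\tau\sim\tau_{\{1,2\}}$. So $2\tau\sim0$, and $\tau$ is nontrivial by Lemma 3.1 (ii). By Lemma 3.1 (iii) we can choose $A\equiv A_0$ with
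\[
4A=2T_\infty+F_1+F_2+\eta.
\]
Then $L=K+4A+\tau=K+F_1+F_2+T_1+T_2+\eta$. This bundle is very ample by Lemma 1.1. The last assertion follows from Lemma 3.2 and Theorem 2.3.\QEDA

\noindent{\bf Remark 3.3.1.} Put $A'=A+\tau$. Then $L=K+3A+A'$, where $A$ and $A'$ are ample and $2A\sim2A'$.\QEDB

\section{Projective normality in the class of $K+4A$ on elliptic surfaces}

In this section $h=1$, so that $B$ is an elliptic curve. We compute all the multiplication maps of every $L\equiv K+4A$.

The bundle $K-(g-1)T_\infty$ is numerically trivial and is trivial on $F$, so it lies in $\alpha^*\Pic^0(B)$. By Lemma 3.1, every $L\equiv K+4A$ can therefore be written as
\begin{equation}
L=(g+1-k)T_\infty+\sum_{i\in I}T_i+\alpha^*M,\qquad k=|I|\text{ even},\quad\deg M=2,\tag{4.0.1}
\end{equation}
for a unique $I$. Moreover $L-K$ is divisible by four if and only if $I=\emptyset$. Since $q(S)=1$, we have $\Pic^0(S)=\alpha^*\Pic^0(B)$. So the $2^g$ possible sets $I$ label the connected components of the set of all $L\equiv K+4A$.

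Put $N=(g+1-k)H+\sum_{i\in I}W_i$. This is a $G$-invariant divisor of degree $2g+2$ on $C$. We view $H^0(C,nN)$ as a space of rational functions with its natural action of $G$. Let $V_1,\dots,V_4$ be the eigenspaces of $H^0(C,N)$ for the four characters of $G$.

\noindent{\bf Lemma 4.1.} \textit{We have}
\[
\sum_{i=1}^4\dim\Big(H^0(C,2N)^G\Big/\sum_{j\neq i}V_j^2\Big)=
\begin{cases}0&\textit{if }I=\emptyset,\\ 1&\textit{if }I\neq\emptyset.\end{cases}
\]

\noindent\textit{Proof.} Let $R_n$ be the space of polynomials in $t$ of degree at most $n$, with $R_n=0$ for $n<0$. Put
\[
f_1=\prod_{i\in I}(t-c_i^2),\qquad f_2=\prod_{i\notin I}(t-c_i^2).
\]
These have degrees $k$ and $g+1-k$, where $0\leq k\leq g$. The polynomials $t,f_1,f_2$ are pairwise coprime, and $y^2=f_1f_2$. The function $y/f_1$ has simple poles on the $W_i$ with $i\in I$, has no other finite pole, and grows like $x^{g+1-2k}$ at infinity. Hence $H^0(C,N)$ contains the spaces
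\[
V_1=R_{(g-k)/2},\qquad V_2=xR_{(g-k)/2},\qquad V_3=\frac{y}{f_1}R_{k/2},\qquad V_4=\frac{xy}{f_1}R_{k/2-1}.
\]
They belong to the four different characters, and their dimensions add up to $g+3=h^0(N)$. So they are the eigenspaces.

The divisors $2W_i$ and $2H$ are the fibres of $t:C\to\mathbb{P}^1$ over $c_i^2$ and $\infty$. Hence multiplication by $f_1$ identifies $H^0(C,2N)^G$ with $R_{g+1}$. Under this identification
\[
V_1^2=f_1R_{g-k},\qquad V_2^2=tf_1R_{g-k},\qquad V_3^2=f_2R_k,\qquad V_4^2=tf_2R_{k-2}.
\]

\textit{Case $i=1,2$.} The quotient of $R_{g+1}$ by $V_3^2$ is $\mathbb{C}[t]/(f_2)$. The space $R_{g-k}$ maps onto this ring, in which $t$ and $f_1$ are units. So each of $V_1^2$ and $V_2^2$ maps onto it, and these two terms of the sum are zero.

\textit{Case $i=3,4$.} We have $V_1^2+V_2^2=f_1R_{g+1-k}$. The quotient of $R_{g+1}$ by this space is $\mathbb{C}[t]/(f_1)$, of dimension $k$. If $k=0$, both terms are zero. If $k\geq2$, then $t$ and $f_2$ are units in this ring. So $V_3^2$ maps onto it, while the image of $V_4^2$ has dimension $k-1$. The term $i=4$ is zero and the term $i=3$ is one.\QEDA

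\noindent{\bf Theorem 4.2.} \textit{Let $h=1$ and let $L\equiv K+4A$. Then $L$ is very ample, and the map
\[
\mu_n:H^0(nL)\otimes H^0(L)\longrightarrow H^0((n+1)L)
\]
is surjective for all $n\geq2$. Moreover:\\
\indent (i) If $L-K$ is divisible by four in $\Pic(S)$, then $\mu_1$ is surjective and $L$ is projectively normal.\\
\indent (ii) Otherwise the cokernel of $\mu_1$ has dimension one.}

\noindent\textit{Proof.} Very ampleness follows from Lemma 1.1. Write $L$ as in (4.0.1). The direct image of $\OO_E$ on $B$ is the sum of eigensheaves $\eta_\chi$, indexed by the characters $\chi$ of $G$. As $E\to B$ is \'etale and $E$ is connected, the $\eta_\chi$ are the four line bundles on $B$ with trivial square. Every character of $G$ is its own inverse. So taking invariants in the K\"unneth formula on $C\times E$ gives
\begin{equation}
H^0(S,nL)=\bigoplus_\chi H^0(C,nN)_\chi\otimes H^0(B,M^{\otimes n}\otimes\eta_\chi).\tag{4.2.1}
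\end{equation}
Multiplication acts factor by factor and multiplies the characters. Hence the image of $\mu_n$ is the direct sum over $\chi$ of the spaces
\begin{equation}
\sum_{\chi_1\chi_2=\chi}\big(H^0(nN)_{\chi_1}\cdot H^0(N)_{\chi_2}\big)\otimes\big(H^0(M^{\otimes n}\otimes\eta_{\chi_1})\cdot H^0(M\otimes\eta_{\chi_2})\big).\tag{4.2.2}
\end{equation}

\textit{Step 1: If $n\geq2$, or if $n=1$ and $\chi$ is nontrivial, then (4.2.2) is the whole $\chi$-summand of $H^0((n+1)L)$.} In these cases $M^{\otimes n}\otimes\eta_{\chi_1}\not\cong M\otimes\eta_{\chi_2}$ whenever $\chi_1\chi_2=\chi$. By Lemma 1.4 (i), the second factor of each term is all of $H^0(M^{\otimes (n+1)}\otimes\eta_\chi)$. By Lemma 1.2, the first factors add up to $H^0((n+1)N)_\chi$.

\textit{Step 2: The cokernel of $\mu_1$ has the dimension computed in Lemma 4.1.} By Step 1 only the trivial character contributes. Number the $\eta_\chi$ in the same way as the $V_j$. With the notation of Lemma 1.4 (ii), the space (4.2.2) is then
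\[
\sum_{j=1}^4V_j^2\otimes Q_j=\bigoplus_{i=1}^4\Big(\sum_{j\neq i}V_j^2\Big)\otimes e_i
\ \subseteq\ \bigoplus_{i=1}^4H^0(C,2N)^G\otimes e_i.
\]
The right hand side is the summand of $H^0(2L)$ in (4.2.1) that belongs to the trivial character. This proves Step 2.

Since $L-K$ is divisible by four exactly when $I=\emptyset$, the theorem follows from Lemma 4.1.\QEDA

\noindent{\bf Remark 4.2.1.} Let $L\equiv K+2jA$ with $j\geq3$. Then (4.2.1) holds with $\deg N=2g-2+2j$ and $\deg M=j$. Lemma 1.2 now applies on $B$ as well as on $C$, so Step 1 goes through for all $n$ and all $\chi$. Every such $L$ is projectively normal.\QEDB

\noindent{\bf Corollary 4.3.} \textit{There is a smooth projective surface with an ample line bundle $A$ and a line bundle $\tau$ of order two such that $K+4A$ is projectively normal and $K+4A+\tau$ is not.}

\noindent\textit{Proof.} Take $h=1$ and apply Theorem 3.3 and Theorem 4.2 (i).\QEDA

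We close with two examples.

\noindent{\bf Example 4.4.} Let $g=2$ and $h=1$. Then $\chi(\OO_S)=K^2=0$ and $K\cdot A=1$. For every $L\equiv K+4A$, Riemann--Roch and Kodaira vanishing give $L^2=24$, $h^0(L)=10$ and $h^0(2L)=44$. So $|L|$ embeds $S$ as a surface of degree $24$ in $\mathbb{P}^9$, where the quadrics form a space of dimension $55$. There are four connected families of such $L$. In one of them the surface is projectively normal and lies on $11$ independent quadrics. In the other three it lies on $12$.\QEDB

\noindent{\bf Example 4.5.} Let $h=1$, and let $T_0\subset S$ be the image of $\{x=0\}\times E$. The curves $F_1,F_2,T_0,T_\infty$, with $\eta=\OO_S$, satisfy the conditions (a), (b) and (d) of Section 2. Since $T_0|_F\sim H$, the bundle $L=K+F_1+F_2+T_0+T_\infty$ has $I=\emptyset$ in (4.0.1). It is projectively normal by Theorem 4.2. So condition (c) cannot be omitted from Theorem 2.3.\QEDB

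\end{document}
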